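\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}

\def\ZZ{\mathbb Z}
\def\ZI{\mathbb I}
\def\ZT{\mathbb T}
\def\ZR{\mathbb R}
\def\M{\mathcal M}

\begin{document}

\title[Affine copies of rapidly decreasing sequences]{On affine copies of rapidly decreasing sequences in sets of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A75, 28A78, 42B25}
\keywords{Erd\H os similarity problem, sweeping out property, Gowers norms, Hausdorff measure}

\begin{abstract}
Let $\varphi$ be a function analytic at the origin which is not a polynomial, and let $a_n\searrow0$ fast enough. We prove that every set $E\subset\ZR$ of positive measure contains an affine copy of the sequence $\{\varphi(ta_n)\}$ for all $t\in[1,2]$ outside a set of Hausdorff dimension zero. The same holds for $\{a_n^t\}$, for every analytic family of infinite rank, and with an arbitrary Hausdorff gauge. In particular, the Erd\H os similarity problem for analytic maps has a negative answer, already for the maps $a\mapsto x+w\sin(ta)$.
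\end{abstract}
\maketitle

\section{Introduction}

A set $E\subset\ZR$ is said to \emph{avoid} a set $A\subset\ZR$ if it contains no affine copy
\[
x+wA,\qquad x\in\ZR,\quad w\neq0 .
\]
By the density theorem, a set of positive measure avoids no finite set. If $A=\{x_n\}$, $0\ne x_n\to0$, then the inclusion $x+wA\subset E$ is a statement about the convolutions of $\ZI_E$ with the measures $\delta_{wx_n}$. For a fixed $w$ such convolutions are well understood. J.~Bourgain \cite{Bou88}, answering a question of A.~Bellow, showed that their averages may diverge on bounded functions, and G.~A.~Karagulyan \cite{Kar} proved that every approximate identity formed by discrete measures with no mass at the origin is strong sweeping out. Hence there are sets $E\subset[0,1]$ of measure close to $1$ such that, for almost every $x$, infinitely many of the points $x+wx_n$ lie outside $E$.

P.~Erd\H os \cite{Erd} conjectured that one set can serve for all $x$ and $w$ at once, that is, every infinite set is avoided by a set of positive measure. K.~Falconer \cite{Fal} and S.~Eigen \cite{Eig} proved this for sequences with $x_{n+1}/x_n\to1$, Bourgain \cite{Bou87} for sums of three infinite sets, and M.~Kolountzakis \cite{Kol} obtained the version with almost every $w$. Geometric progressions were recently treated in \cite{OAI}, and sequences with $\inf x_{n+1}/x_n>0$ by K.~Jiang and L.~Xi \cite{JX}. Many constructions of this kind give more than was asked: a single set avoids a whole continuum of patterns (see also \cite{MY}). For example, we have

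\begin{theorem}[A. Burgin and C. H. Yip \cite{BY}]\label{T1}
If $a_n\searrow0$ and $a_{n+1}/a_n\to1$, then there is a set of positive measure which contains no sequence $\{f(a_n)\}$, where $f$ is nonconstant and real analytic near $0$.
\end{theorem}

Burgin and Yip asked whether this remains true for every sequence $a_n\searrow0$, and posed the same question for polynomials $f$. In the opposite direction, D.-J.~Feng, C.-K.~Lai and Y.~Xiong \cite{FLX} showed that a lacunary sequence has a bi-Lipschitz image in every set of positive measure. There each point of the sequence can be moved separately, so infinitely many parameters are available.

We show that for rapidly decreasing sequences it is enough to add one parameter to $x$ and $w$, and that nearly every value of this parameter will do. Let $I$ be a compact interval, and let $\Phi(t,a)$, $t\in I$, $0<a\le a_0$, be a function of one of the following two types:
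\begin{itemize}
\item[(a)] $\Phi$ is real analytic in a neighbourhood of $I\times[0,a_0]$, $\Phi(t,0)=0$, and $\Phi$ has infinite rank, that is, the functions $\Phi(\cdot,a)$ span an infinite dimensional space;
\item[(b)] $\Phi(t,a)=a^t$ and $I\subset(0,\infty)$.
\end{itemize}
For instance, $\varphi(ta)-\varphi(0)$ is of type (a) whenever $\varphi$ is analytic at $0$ and is not a polynomial. By a gauge we mean a continuous increasing function $h$ on $[0,\infty)$ with $h(0)=0$. The corresponding Hausdorff measure is denoted by $\mathcal H^h$.

\begin{theorem}\label{T2}
Let $\Phi$ be of type {\rm(a)} or {\rm(b)} and let $h$ be a gauge. There are a number $\delta_0>0$ and positive functions $\delta_n$, $n\ge1$, with the following property. If
\begin{equation}\label{fast}
0<a_1<\delta_0,\qquad 0<a_{n+1}<\delta_n(a_1,\ldots,a_n),\quad n=1,2,\ldots,
\end{equation}
and $A_t=\{\Phi(t,a_n):\,n\ge1\}$, then for every measurable set $E\subset\ZR$ with $|E|>0$ we have
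\begin{equation}\label{exc}
\mathcal H^h\{t\in I:\ E\text{ avoids }A_t\}=0 .
\end{equation}
\end{theorem}

Every sequence decreasing to zero has a subsequence satisfying \eqref{fast}. If $h(r)=1/\log(1/r)$ for small $r$, then the exceptional set in \eqref{exc} has dimension zero. Taking $\Phi(t,a)=\sin(ta)$, we get a negative answer to the analytic question of Burgin and Yip.

\begin{corollary}\label{C1}
If $a_n\searrow0$ fast enough, then for every set $E\subset\ZR$ of positive measure there are $x\in\ZR$, $w\ne0$ and $t\in[1,2]$ such that $x+w\sin(ta_n)\in E$ for all $n$.
\end{corollary}

An uncountable compact set $T$ carries a probability measure $\mu$ without atoms, and $\mathcal H^h(T)\ge1$ for the gauge $h(r)=r+\sup_s\mu([s,s+r])$. So we also get

\begin{corollary}\label{C2}
Let $\Phi$ be of type {\rm(a)} or {\rm(b)} and let $T\subset I$ be an uncountable compact set. If $a_n\searrow0$ fast enough, depending on $\Phi$ and $T$, then no set of positive measure avoids all the sets $A_t$, $t\in T$.
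\end{corollary}

We do not settle the conjecture of Erd\H os, but Corollary \ref{C2} goes as far as it can without disproving it. Indeed, if $A$ is avoided by a set of positive measure, then by the density theorem it is avoided by compact subsets of $[0,1]$ of measure arbitrarily close to $1$. Thus the conjecture is equivalent to the assertion that every \emph{countable} family of infinite sets is avoided by a single set of positive measure. The polynomial question of \cite{BY} is not settled here either. If $\Phi$ has finite rank, then the functions $\Phi(\cdot,a_n)$ satisfy linear relations, and the estimates below fail.

The main step is Lemma \ref{L4}. It says that, on average over $t$, the first $n$ points of a copy of $A_t$ see only the low frequencies of $\ZI_E$, however small $a_{n+1}$ is. We prove it by the degree lowering method of S.~Peluse \cite{Pel} and of Peluse and S.~Prendiville \cite{PP}, which was carried over to the continuous setting in \cite{KMPW}. Lemma \ref{L5} then adds the points one at a time with a summable loss. The splitting into three frequency ranges used there goes back to Bourgain \cite{Bou86}.

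\section{Proof of theorem}

Multiplying $\Phi$ by a constant, we may suppose that $|\Phi|\le1/6$. Note that $\Phi(t,a)\to0$ as $a\to0$, uniformly on $I$. In case (a) we have, uniformly on $I$,
\begin{equation}\label{gam}
\Phi(t,a)=a^k\big(\gamma(t)+O(a)\big),
\end{equation}
where $k\ge1$ and $\gamma\not\equiv0$ is analytic. Denote by $\M_n$ the set of Borel probability measures $\mu$ on $I$ such that
\[
\mu(J)\le n\,h(|J|)\quad\text{for every interval }J .
\]

\begin{definition}
A collection $a_1,\ldots,a_n$, $n\ge0$, is called independent if the functions $\Phi(\cdot,a_1),\ldots,\Phi(\cdot,a_n)$, together with $\gamma$ in case {\rm(a)}, are linearly independent on $I$.
\end{definition}

\begin{lemma}\label{L1}
Let $a_1,\ldots,a_n$ be independent. Then $a_1,\ldots,a_n,a$ is independent for all small $a>0$. Moreover, if $n\ge1$, then for any $\eta>0$ there is $\kappa\in(0,1)$ such that
\begin{equation}\label{sub}
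\mu\Big\{t:\ \Big|\sum_{l=1}^n\xi_l\Phi(t,a_l)+\zeta\Phi(t,a)\Big|\le\kappa\max_l|\xi_l|\Big\}\le\eta
\end{equation}
for all $0<a\le\kappa$, $\mu\in\M_n$, $\xi\in\ZR^n\setminus\{0\}$ and $\zeta\in\ZR$.
\end{lemma}

\begin{proof}
In case (b) independence means that the numbers $a_l$ are distinct, so the first assertion is clear. In case (a) some function $\Phi(\cdot,a')$ lies outside the span of $\gamma,\Phi(\cdot,a_1),\ldots,\Phi(\cdot,a_n)$. Let $\ell$ be a linear combination of point evaluations which vanishes on this span but not on $\Phi(\cdot,a')$. The function $a\mapsto\ell(\Phi(\cdot,a))$ is analytic on $[0,a_0]$ and is not identically zero. Hence it has no small positive zeros, which gives the first assertion.

Suppose the second assertion fails for some $\eta$. Then there are $b_j\to0$, $\mu_j\in\M_n$, $\zeta_j\in\ZR$ and functions
\[
P_j=\sum_{l=1}^n\xi_{l,j}\Phi(\cdot,a_l),\qquad \max_l|\xi_{l,j}|=1,
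\]
such that the compact sets
\[
T_j=\{t\in I:\ |P_j(t)+\zeta_j\Phi(t,b_j)|\le1/j\}
\]
satisfy $\mu_j(T_j)>\eta$. Passing to a subsequence, we may assume that $P_j$ converges uniformly to a nontrivial linear combination $P$ of the functions $\Phi(\cdot,a_l)$, and that $t_j=\min T_j$ converges to some $t_*$. In case (a) we also assume that $\zeta_jb_j^k\to\lambda\in[-\infty,\infty]$.

Let $T^*$ be the set of all limit points of sequences $s_j\in T_j$. This set is infinite. Otherwise, for any $r>0$ and all large $j$, the set $T_j$ would be covered by $\#T^*$ intervals of length $r$, and we would get $\mu_j(T_j)\to0$.

In case (a) it follows from \eqref{gam} that $P+\lambda\gamma=0$ on $T^*$ if $\lambda$ is finite, and that $\gamma=0$ on $T^*$ if $\lambda$ is infinite. In case (b), for $t\in T_j$,
\[
|\zeta_j\Phi(t,b_j)|=|\zeta_j\Phi(t_j,b_j)|\,b_j^{t-t_j}\le(n+1)\,b_j^{t-t_j},
\]
and so $P=0$ on $T^*\setminus\{t_*\}$. An analytic function with infinitely many zeros in $I$ vanishes identically. Thus in each case we have a contradiction with independence.
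\end{proof}

We now pass to the circle $\ZT=\ZR/\ZZ$. Put $e_\xi(x)=e^{2\pi i\xi x}$, $\xi\in\ZZ$. A measurable function $f$ with $|f|\le1$ will be called $1$-bounded. Denote
\[
\Delta_vf(x)=f(x+v)\overline{f(x)},\qquad \Delta_u=\Delta_{u_1}\cdots\Delta_{u_r},\quad u\in\ZT^r .
\]
The Gowers norms \cite{Gow} are defined by
\[
\|f\|_{U^r}^{2^r}=\int_{\ZT^r}\int_\ZT\Delta_uf(x)\,dx\,du .
\]
For $1$-bounded $f$ we have
\begin{equation}\label{gow}
\|f\|_{U^{r+s}}^{2^{r+s}}=\int_{\ZT^r}\|\Delta_uf\|_{U^s}^{2^s}\,du,\qquad
\|f\|_{U^2}^4=\sum_\xi|\widehat f(\xi)|^4\le\max_\xi|\widehat f(\xi)|^2 .
\end{equation}
Suppose $\Psi,B_1,\ldots,B_r$ are $1$-bounded functions on $\ZT^r$, and $B_i$ does not depend on $u_i$. Applying the Cauchy--Schwarz inequality once in each variable, we get the well known estimate
\begin{equation}\label{box}
\Big|\int_{\ZT^r}\Psi(u)\prod_{i=1}^rB_i(u)\,du\Big|^{2^r}
\le\int_{\ZT^r}\int_{\ZT^r}\prod_{\omega\in\{0,1\}^r}\mathcal C^{r-|\omega|}\Psi(u^\omega)\,du^0du^1 ,
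\end{equation}
where $u^\omega=(u_1^{\omega_1},\ldots,u_r^{\omega_r})$ and $\mathcal C$ is complex conjugation. If $\Psi(u)=f(x+u_1+\ldots+u_r)$, then the right side of \eqref{box} equals $\|f\|_{U^r}^{2^r}$.

The next two lemmas are versions of the generalized von Neumann inequality and of the degree lowering step from \cite{PP}. We prove them in the form needed here.

\begin{lemma}\label{L2}
Let $s\ge2$, let $f,g_1,\ldots,g_s$ be $1$-bounded functions on $\ZT$, and let $\beta_1,\ldots,\beta_s$ be real numbers with $|\beta_i|\ge\kappa>0$. Then for any $0<\tau<1$
\[
\Big|\int_\ZT\int_1^2f(y)\prod_{i=1}^sg_i(y+w\beta_i)\,dw\,dy\Big|\le\frac{2s\tau}{\kappa}+\tau^{-s}\|f\|_{U^s}.
\]
\end{lemma}

\begin{proof}
For $u\in[0,\tau]^s$ replace, in the integrand, $y$ by $y+\sum_ju_j$ and $w$ by $w-\sum_ju_j/\beta_j$. This changes the integral by at most $2s\tau/\kappa$. The argument of $g_i$ becomes
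\[
y+w\beta_i+\sum_j(1-\beta_i/\beta_j)u_j,
\]
which does not depend on $u_i$. Now average over $u\in[0,\tau]^s$. Since $s\ge2$, each factor $\ZI_{[0,\tau]}(u_j)$ is independent of one of the variables. So, by \eqref{box}, for fixed $y$ and $w$ the average of the integrand has modulus at most $\tau^{-s}\|f\|_{U^s}$.
\end{proof}

\begin{lemma}\label{L3}
Let $(Z,P)$ be a probability space, let $G_z(y)$ be a $1$-bounded function on $Z\times\ZT$, and put $G=\int_ZG_z\,dP(z)$. Let $r,R\ge1$, $0<\alpha<1$ and $\beta=\frac12\alpha^{2^{r+1}}$. Suppose that $\|G\|_{U^{r+2}}^{2^{r+2}}\ge2\alpha$ and
\begin{equation}\label{hyp}
\Big|\int_Z\int_\ZT\Delta_uG_z(y)e_\xi(y)\,dy\,dP(z)\Big|\le\beta,\qquad u\in\ZT^r,\quad|\xi|>R .
\end{equation}
Then
\[
\|G\|_{U^{r+1}}^2\ge\frac{\alpha\beta}{2R+1}.
\]
\end{lemma}

\begin{proof}
By \eqref{gow} there are a set $H\subset\ZT^r$ with $|H|\ge\alpha$ and a measurable function $\phi:\ZT^r\to\ZZ$ such that
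\begin{equation}\label{coef}
\Big|\int_\ZT\Delta_uG(y)e_{\phi(u)}(y)\,dy\Big|^2\ge\alpha,\qquad u\in H .
\end{equation}
Hence for some function $\theta$ of modulus one
\[
\alpha^2\le\int_\ZT\int_{\ZT^r}\ZI_H(u)\theta(u)e_{\phi(u)}(y)\Delta_uG(y)\,du\,dy .
\]
One of the $2^r$ factors of $\Delta_uG(y)$ is $G(y+u_1+\ldots+u_r)$, and each of the others is independent of some $u_i$. We write this factor as an integral over $Z$, and for fixed $y$ and $z$ we apply \eqref{box} to
\[
\Psi(u)=\ZI_H(u)\theta(u)e_{\phi(u)}(y)G_z(y+u_1+\ldots+u_r).
\]
Using H\"older's inequality in $(y,z)$ and then a translation in $y$, we obtain
\[
2\beta\le\int_{\ZT^r}\int_H\Big|\int_Z\int_\ZT\Delta_{u^1-u^0}G_z(y)\,e_{\psi(u^0,u^1)}(y)\,dy\,dP(z)\Big|\,du^1du^0,
\]
where
\[
\psi(u^0,u^1)=\sum_{\omega\in\{0,1\}^r}(-1)^{r-|\omega|}\phi(u^\omega).
\]
By \eqref{hyp}, the pairs $(u^0,u^1)\in\ZT^r\times H$ with $|\psi(u^0,u^1)|\le R$ form a set of measure at least $\beta$. So we can fix $u^0$ and a set $H'\subset H$ with $|H'|\ge\beta/(2R+1)$ on which $\psi(u^0,\cdot)$ is constant. In the sum $\psi(u^0,u)$ every term except $\phi(u)$ is independent of some $u_i$. Therefore
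\[
\phi(u)=\phi_1(u)+\ldots+\phi_r(u),\qquad u\in H',
\]
where $\phi_i:\ZT^r\to\ZZ$ does not depend on $u_i$. Now \eqref{coef} gives
\begin{align*}
\alpha|H'|&\le\int_{\ZT^r}\Big|\int_\ZT\Delta_uG(y)\prod_{i=1}^re_{\phi_i(u)}(y)\,dy\Big|^2du\\
&=\int_\ZT\int_\ZT\int_{\ZT^r}\Delta_u(\Delta_vG)(y)\prod_{i=1}^re_{\phi_i(u)}(v)\,du\,dy\,dv .
\end{align*}
By \eqref{box} the inner integral has modulus at most $\|\Delta_vG\|_{U^r}$. By H\"older's inequality and \eqref{gow}, the mean of this quantity over $v$ is at most $\|G\|_{U^{r+1}}^2$.
\end{proof}

Let $K_M$ be the Fej\'er kernel, $\widehat K_M(\xi)=(1-|\xi|/M)_+$, and put $\sigma_Mf=f\ast K_M$. If $0\le f\le1$, then $0\le\sigma_Mf\le1$ and, by Bernstein's inequality,
\begin{equation}\label{bern}
|(\sigma_Mf)'|\le2\pi M .
\end{equation}
From now on we abbreviate
\[
c_l=\Phi(t,a_l),\qquad c=\Phi(t,a),
\]
keeping in mind that these numbers depend on $t$.

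\begin{lemma}\label{L4}
Let $a_1,\ldots,a_n$, $n\ge1$, be independent. For any $\varepsilon>0$ there are an integer $M$ and a number $\delta>0$ such that
\[
\int_I\int_\ZT\Big|\int_1^2g(x+wc)\Big[\prod_{l=1}^nf(x+wc_l)-\prod_{l=1}^n\sigma_Mf(x+wc_l)\Big]dw\Big|\,dx\,d\mu(t)\le\varepsilon
\]
for all $0<a<\delta$, $\mu\in\M_n$ and measurable $f,g:\ZT\to[0,1]$.
\end{lemma}

\begin{proof}
All constants in this proof may depend on $\Phi$, $h$ and $a_1,\ldots,a_n$. They never depend on $a$, on $\mu\in\M_n$, or on the $1$-bounded functions involved. Denote
\[
\Lambda(f_1,\ldots,f_n;g)=\int_I\int_\ZT\Big|\int_1^2g(x+wc)\prod_{l=1}^nf_l(x+wc_l)\,dw\Big|\,dx\,d\mu(t).
\]
By a \emph{dual function of index} $m$, $1\le m\le n$, we mean a function
\[
F=\int_I\int_1^2F_{t,w}\,dw\,d\mu(t),
\]
where
\begin{equation}\label{dual}
F_{t,w}(y)=b(t,y-wc_m)\,g\big(y+w(c-c_m)\big)\prod_{l\ne m}f_l\big(y+w(c_l-c_m)\big),
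\end{equation}
the functions $b$, $g$, $f_l$ are $1$-bounded, and $f_{m+1},\ldots,f_n$ are characters. The substitution $y=x+wc_m$ shows that
\begin{equation}\label{pair}
\Big|\int_\ZT f_mF\Big|\le\Lambda(f_1,\ldots,f_n;g),
\end{equation}
and for given $f_1,\ldots,f_n,g$ we can choose $b$ so that equality holds. Consider the following two statements.

\smallskip
$(P_m)$, $0\le m<n$. For any $\eta>0$ there is $R\ge1$ such that
\[
\Lambda(f_1,\ldots,f_m,e_{\xi_{m+1}},\ldots,e_{\xi_n};g)\le\eta
\]
whenever $a\le1/R$, $\max_{l>m}|\xi_l|>R$ and $f_1,\ldots,f_m,g$ are $1$-bounded.

\smallskip
$(Q_m)$, $1\le m\le n$. For any $0<\eta<1$ there is $\alpha>0$ with the following property. Let $a\le\alpha$, let $F$ be a dual function of index $m$, and let $\nu$ be a real measure on $\ZT$ of total variation $1$ with $\widehat\nu\ge0$. If $\|F\ast\nu\|_2\ge\eta$, then $|\widehat F(\xi)|\widehat\nu(\xi)\ge\alpha$ for some $\xi$.

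\smallskip
We prove them in the order $(P_0),(Q_1),(P_1),\ldots,(P_{n-1}),(Q_n)$.

\emph{Proof of $(P_0)$.} By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\Lambda(e_{\xi_1},\ldots,e_{\xi_n};g)^2\le\sum_{\zeta\in\ZZ}|\widehat g(\zeta)|^2\int_I\min\Big\{1,\Big|\sum_l\xi_lc_l+\zeta c\Big|^{-2}\Big\}\,d\mu(t).
\]
Take $\kappa$ from Lemma \ref{L1}, applied with $\eta^2/2$. If $a\le\kappa$ and $\max|\xi_l|>R$, then each of the integrals is at most $\eta^2/2+(\kappa R)^{-2}$. This gives $(P_0)$.

\emph{$(P_{m-1})$ implies $(Q_m)$.} The function $G=F\ast\nu$ is $1$-bounded. Since $0\le\widehat\nu\le1$, we have
\begin{equation}\label{low}
\eta^2\le\|G\|_2^2\le\int_\ZT\overline GF=\int_I\int_\ZT\int_1^2\overline{G(y)}F_{t,w}(y)\,dw\,dy\,d\mu(t).
\end{equation}
By Lemma \ref{L1} there is $\kappa=\kappa(\eta)\in(0,1)$ such that for $a\le\kappa$ all the $s=n+1$ numbers
\[
-c_m,\qquad c-c_m,\qquad c_l-c_m\quad(l\ne m)
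\]
have modulus at least $\kappa$, except on a set of $t$ of $\mu$-measure at most $\eta^2/3$. For the remaining $t$ we apply Lemma \ref{L2} with $\tau=\kappa\eta^2/(6s)$. From \eqref{low} we get
\begin{equation}\label{top}
\|G\|_{U^{n+1}}\ge\tau^s\eta^2/3 .
\end{equation}

Now write $G=\int G_z\,dP(z)$, where
\[
z=(t,w,v),\qquad dP=d\mu(t)\,dw\,d|\nu|(v),\qquad G_z(y)=\pm F_{t,w}(y-v),
\]
the sign being that of $\nu$ at $v$. Let $r\ge1$ and $u\in\ZT^r$. The operation $\Delta_u$ removes this sign, commutes with translations, acts on each factor of \eqref{dual} separately, and turns characters into constants of modulus one. Therefore, by \eqref{pair},
\begin{align*}
\Big|\int\int_\ZT\Delta_uG_z\,e_\xi\,dy\,dP\Big|
&\le\Big|\int_I\int_1^2\int_\ZT\Delta_uF_{t,w}\,e_\xi\,dy\,dw\,d\mu\Big|\\
&\le\Lambda(\Delta_uf_1,\ldots,\Delta_uf_{m-1},e_\xi,e_0,\ldots,e_0;\Delta_ug).
\end{align*}
So $(P_{m-1})$ shows that for any $\beta>0$ condition \eqref{hyp} holds with some $R=R(\beta)$, provided $a\le1/R$. Starting from \eqref{top}, we apply Lemma \ref{L3} successively with $r=n-1,n-2,\ldots,1$. At each step the lower bound for the Gowers norm, and hence $\beta$ and $R$, depend only on $\eta$. Thus, if $a$ is small in terms of $\eta$, then $\|G\|_{U^2}$ is bounded below in terms of $\eta$. By \eqref{gow} this gives $(Q_m)$.

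\emph{$(P_{m-1})$ and $(Q_m)$ imply $(P_m)$, $m<n$.} Suppose that
\[
\Lambda(f_1,\ldots,f_m,e_{\xi_{m+1}},\ldots,e_{\xi_n};g)>\eta,
\]
and let $F$ be the dual function giving equality in \eqref{pair}. Then $\|F\|_2\ge\eta$. If $a\le\alpha$, then by $(Q_m)$, with $\nu$ the Dirac measure at $0$, and by \eqref{pair}, there is $\xi_m$ such that
\[
\Lambda(f_1,\ldots,f_{m-1},e_{\xi_m},e_{\xi_{m+1}},\ldots,e_{\xi_n};g)\ge\alpha .
\]
For small $a$ the statement $(P_{m-1})$, applied with $\alpha/2$, bounds all the $|\xi_l|$ in terms of $\eta$. This gives $(P_m)$.

\emph{End of the proof.} Take $\alpha$ from $(Q_n)$ with $\eta=\min\{\varepsilon,1\}/(2n)$, and take $R$ from $(P_{n-1})$ with $\alpha$ in place of $\eta$. Let $M>R/\alpha$ and $a\le\min\{\alpha,1/R\}$. We claim that every dual function $F$ of index $n$ satisfies
\begin{equation}\label{fej}
\|F-\sigma_MF\|_2\le\varepsilon/n .
\end{equation}
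Indeed, $(F-\sigma_MF)/2=F\ast\nu$, where $\nu$ has total variation $1$ and $\widehat\nu(\xi)=\frac12\min\{1,|\xi|/M\}$. If \eqref{fej} fails, then $(Q_n)$ gives $\xi$ with $|\widehat F(\xi)|\ge2\alpha$ and $|\xi|\ge2\alpha M>R$. This contradicts \eqref{pair} and $(P_{n-1})$.

Choosing $F$ with equality in \eqref{pair} for $f_n=f-\sigma_Mf$, we get from \eqref{fej}
\[
\Lambda(f_1,\ldots,f_{n-1},f-\sigma_Mf;g)=\Big|\int_\ZT f\,(F-\sigma_MF)\Big|\le\varepsilon/n
\]
for all $1$-bounded $f_1,\ldots,f_{n-1}$. The order of $a_1,\ldots,a_n$ played no role. So, for $M$ large and $a$ small, the same bound holds with $f-\sigma_Mf$ in any of the $n$ places. Replacing the factors $f$ by $\sigma_Mf$ one at a time, we obtain the lemma.
\end{proof}

For a measurable set $E\subset\ZT$ denote
\[
p_n(t,x)=\big|\{w\in[1,2]:\ x+w\Phi(t,a_l)\in E,\ l=1,\ldots,n\}\big| .
\]
The product of $\mu$ and Lebesgue measure on $\ZT$ will be denoted by $\tilde\mu$.

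\begin{lemma}\label{L5}
Let $a_1,\ldots,a_n$, $n\ge1$, be independent and let $N\ge1$ be an integer. There is $\delta>0$ such that for every $a_{n+1}\in(0,\delta)$ the collection $a_1,\ldots,a_{n+1}$ is independent, and there is an integer $N'>N$ with the following property. For any $\mu\in\M_n$ and any measurable $E\subset\ZT$, with $g=1-\ZI_E$, we have
\begin{multline*}
\tilde\mu\big\{(t,x):\ p_n\ge4^{-n},\ p_{n+1}<4^{-n-1},\ \sigma_Ng(x)\le1/8\big\}\\
\le3\cdot2^{-n}+128\,\|\sigma_{N'}g-\sigma_Ng\|_2^2 .
\end{multline*}
\end{lemma}

\begin{proof}
Put $\rho=4^{-n}/8$. Take $M$ and $\delta$ from Lemma \ref{L4} with $\varepsilon=2^{-n}\rho$, and put $L=2\pi nM$. Using Lemma \ref{L1}, we decrease $\delta$ so that for $a=a_{n+1}<\delta$ the extended collection is independent and $c=\Phi(t,a_{n+1})$ satisfies
\begin{equation}\label{small}
|c|\le\min\Big\{\frac{\rho^2}{4L},\ \frac1{32\pi N}\Big\},\qquad t\in I .
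\end{equation}
Fix such an $a_{n+1}$. By Lemma \ref{L1} for the extended collection there is $\kappa>0$ such that
\begin{equation}\label{kap}
\mu\{t:\ |c|<\kappa\}\le2^{-n},\qquad\mu\in\M_n\subset\M_{n+1}.
\end{equation}
Choose $N'>N$ so large that
\begin{equation}\label{om}
\omega:=2\int_{-1/2}^{1/2}|v|K_{N'}(v)\,dv\le\frac{\rho\kappa}{1+L}.
\end{equation}
None of these choices depends on $\mu$ or $E$.

Denote
\[
V(t,x,w)=\prod_{l=1}^n\sigma_M\ZI_E(x+wc_l),\qquad q(t,x)=\int_1^2V(t,x,w)\,dw .
\]
Then $0\le V\le1$, and by \eqref{bern} the derivatives of $V$ in $x$ and in $w$ are bounded by $L$. We apply Lemma \ref{L4} to the pairs $(\ZI_E,1)$ and $(\ZI_E,g)$. By Chebyshev's inequality, outside a set of $\tilde\mu$-measure at most $2\cdot2^{-n}$ we have
\begin{equation}\label{app}
|p_n-q|\le\rho,\qquad\Big|p_n-p_{n+1}-\int_1^2g(x+wc)V\,dw\Big|\le\rho .
\end{equation}
We split $g=g_1+g_2+g_3$, where
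\[
g_1=\sigma_Ng,\qquad g_2=\sigma_{N'}g-\sigma_Ng,\qquad g_3=g-\sigma_{N'}g .
\]

If $\sigma_Ng(x)\le1/8$, then \eqref{bern} and \eqref{small} give $g_1(x+wc)\le1/4$ for $1\le w\le2$, and so
\begin{equation}\label{g1}
\int_1^2g_1(x+wc)V\,dw\le q/4 .
\end{equation}

To treat $g_2$, put $W=V/\max\{q,\rho\}$. Then $\int_1^2W\,dw\le1$, and $W$ is Lipschitz in $x$ with constant $2L/\rho^2$. Hence, by \eqref{small},
\[
\int_1^2W(t,y-wc,w)\,dw\le1+\frac{4L|c|}{\rho^2}\le2 .
\]
By the Cauchy--Schwarz inequality, for each $t$,
\begin{align*}
\int_\ZT\Big|\int_1^2g_2(x+wc)W\,dw\Big|^2dx&\le\int_\ZT\int_1^2|g_2(x+wc)|^2W(t,x,w)\,dw\,dx\\
&=\int_\ZT|g_2(y)|^2\int_1^2W(t,y-wc,w)\,dw\,dy\le2\|g_2\|_2^2 .
\end{align*}
The point here is that the constant does not depend on $n$. Consequently, outside a set of $\tilde\mu$-measure at most $128\|g_2\|_2^2$,
\begin{equation}\label{g2}
\Big|\int_1^2g_2(x+wc)V\,dw\Big|\le\frac18\max\{q,\rho\}.
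\end{equation}

Finally, shifting an interval of the real line by $v$ changes the integral of $g$ over it by at most $2|v|$. So the integral of $g_3$ over any interval has modulus at most $\omega$. Integrating by parts in $w$ and using \eqref{om}, for $|c|\ge\kappa$ we get
\begin{equation}\label{g3}
\Big|\int_1^2g_3(x+wc)V\,dw\Big|\le\frac{(1+L)\omega}{|c|}\le\rho .
\end{equation}

Taking \eqref{kap} into account, we see that \eqref{app}, \eqref{g2} and \eqref{g3} hold simultaneously outside a set of $\tilde\mu$-measure at most $3\cdot2^{-n}+128\|g_2\|_2^2$. Let $(t,x)$ be outside this set, and suppose that $p_n\ge4^{-n}=8\rho$ and $\sigma_Ng(x)\le1/8$. Then $\rho\le q\le9p_n/8$, and \eqref{app}--\eqref{g3} give
\[
p_n-p_{n+1}\le\frac38q+2\rho\le\frac{43}{64}p_n<\frac34p_n .
\]
Thus $p_{n+1}>4^{-n-1}$, and the lemma follows.
\end{proof}

To pass from measures to Hausdorff measure we use Frostman's theorem for Borel sets.

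\begin{theorem}[\cite{Car}, \S II, Theorems 1 and 2]\label{T3}
If $h$ is a gauge and $X\subset\ZR$ is a Borel set with $\mathcal H^h(X)>0$, then there are a probability measure $\mu$ with $\mu(X)=1$ and a constant $C$ such that $\mu(J)\le Ch(|J|)$ for every interval $J$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{L1} we can choose $\delta_0$ so that every $a_1<\delta_0$ forms an independent collection. Put $N_1=1$. Given an independent collection $a_1,\ldots,a_n$ and the integer $N_n=N_n(a_1,\ldots,a_n)$, take $\delta$ from Lemma \ref{L5} with $N=N_n$, and put
\[
\delta_n(a_1,\ldots,a_n)=\min\{\delta,a_n/2\}.
\]
For $a_{n+1}<\delta_n$ let $N_{n+1}$ be the corresponding integer $N'$. On collections which do not arise in this way we define $\delta_n$ arbitrarily.

Let the sequence $a_n$ satisfy \eqref{fast}, and let $|E|>0$. Passing to a subset, we may suppose that $E$ is compact. Denote by $X$ the set of $t\in I$ for which $E$ avoids $A_t$. For each $j$, the set of $t$ such that $x+wA_t\subset E$ for some $|x|\le j$ and $1/j\le|w|\le j$ is closed. Hence $X$ is a Borel set. Suppose to the contrary that $\mathcal H^h(X)>0$. By Theorem \ref{T3} there are an integer $n_0\ge6$ and a measure $\mu$ with $\mu(X)=1$, which belongs to $\M_n$ for all $n\ge n_0$.

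Let $\varepsilon>0$ be small. By the density theorem there is a closed interval $J$ with $|J\setminus E|<\varepsilon|J|$. We map $J$ affinely onto $[0,1]$ and replace $E$ by the image of $E\cap J$. The new compact set $E\subset[0,1]$ still avoids $A_t$ for all $t\in X$. Regard it as a subset of $\ZT$ and put $g=1-\ZI_E$, so that $\|g\|_1=\|g\|_2^2<\varepsilon$.

Since $\int(1-p_{n_0})\,d\tilde\mu\le n_0\varepsilon$, we have
\begin{equation}\label{f1}
\tilde\mu\{p_{n_0}<4^{-n_0}\}\le2n_0\varepsilon .
\end{equation}
The maximal Fej\'er operator is of weak type $(1,1)$ (see \cite{Zyg}, Chapter IV), so with an absolute constant $C_0$
\begin{equation}\label{f2}
|\{x\in\ZT:\ \sup_N\sigma_Ng(x)>1/8\}|\le C_0\varepsilon .
\end{equation}
The multipliers $\widehat K_{N_{n+1}}-\widehat K_{N_n}$ are nonnegative and their sum is at most $1$. Hence
\begin{equation}\label{f3}
\sum_n\|\sigma_{N_{n+1}}g-\sigma_{N_n}g\|_2^2\le\|g\|_2^2<\varepsilon .
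\end{equation}
If $p_n(t,x)<4^{-n}$ for some $n\ge n_0$, consider the first such $n$. Lemma \ref{L5} and \eqref{f1}--\eqref{f3} give
\[
\tilde\mu\{p_n<4^{-n}\text{ for some }n\ge n_0\}\le(2n_0+C_0+128)\varepsilon+3\sum_{n\ge6}2^{-n}<\frac13,
\]
provided $\varepsilon$ is small enough.

The set $X\times(1/3,2/3)$ has $\tilde\mu$-measure $1/3$. So it contains a point $(t,x)$ with $p_n(t,x)>0$ for all $n$. Since $|\Phi|\le1/6$, all the numbers $x+w\Phi(t,a_l)$, $1\le w\le2$, lie in $(0,1)$, and no reduction modulo $1$ takes place. Thus the compact sets
\[
\{w\in[1,2]:\ x+w\Phi(t,a_l)\in E,\ l=1,\ldots,n\},\qquad n=1,2,\ldots,
\]
are nonempty and decreasing. For any $w$ in their intersection we have $x+wA_t\subset E$. This contradicts $t\in X$ and completes the proof.
\end{proof}

\end{document}
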